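\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newcommand\zz{\mathbb{Z}_3}
\newcommand\kk{\mathbb{Z}_2^2}
\newcommand{\PP}{{\mathcal P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Dense flow-critical graphs and the constant $7/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Mohar asked for the smallest $c$ such that $\kk$-flow-critical graphs with $n$ vertices have at most $cn+O(1)$ edges, and showed that $3/2\le c\le 2$. We prove that $c\ge 7/4$, and that $7/4$ is the exact answer for graphs in which few vertices have degree other than three. We also show that any improvement of the coefficient $3$ in the known density bound for $\zz$-reduced graphs, even under the assumption of minimum degree five, would imply Tutte's $3$-flow conjecture.
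\end{abstract}

\section{Overview}

Tutte's conjectures on nowhere-zero flows can be viewed as statements about the minimal graphs without such flows. Let $\Gamma$ be an abelian group. Our graphs may have parallel edges, but no loops. For $B\subseteq V(G)$, let $G/B$ be obtained by identifying the vertices of $B$ and deleting the loops. We write $G/e$ when $B$ consists of the ends of an edge $e$, and $G/\PP$ when each part of a partition $\PP$ is identified. A connected graph $G$ is \emph{$\Gamma$-flow-critical} if it has no nowhere-zero $\Gamma$-flow, while $G/e$ has one for every edge $e$. Identifying vertices preserves the existence of a nowhere-zero flow, and every connected graph without one can be contracted to a flow-critical graph. Hence, upper bounds on the density of flow-critical graphs give sufficient conditions for the existence of flows.

The two groups of main interest are $\zz$ and $\kk$, corresponding to $3$-flows and $4$-flows. For $\zz$, the asymptotic density is now known. Li et al.~\cite{li} found $\zz$-flow-critical graphs with $n\ge 7$ vertices and $3n-8$ edges, obtained by adding an edge to $K_{3,n-3}$, and conjectured that this is the maximum. Jafari~\cite{jafari} proved the upper bound $3n-7$ for $n\ge 5$. On a fixed surface, the coefficient drops from $3$ to $5/2$, by a theorem of Dvo\v{r}\'ak and Mohar~\cite{dm}. Much less is known for $\kk$, and they posed both questions for this group.

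\begin{problem}[Dvo\v{r}\'ak and Mohar~\cite{dm}]\label{prob-dm}
Determine the smallest constants $c$ and $c_{\mathrm s}$ for which
\begin{itemize}
\item all $\kk$-flow-critical graphs $G$ satisfy $|E(G)|\le c|V(G)|+O(1)$, and
\item on each surface $\Sigma$, all $\kk$-flow-critical graphs $G$ satisfy $|E(G)|\le c_{\mathrm s}|V(G)|+O_\Sigma(1)$.
\end{itemize}
\end{problem}

They obtained $c\le 2$, a bound that is tight if boundaries are allowed and that matches Jaeger's theorem~\cite{jaeger} on graphs with two edge-disjoint spanning trees. Their lower bound $c\ge 3/2$ comes from cubic graphs, the flower snarks. We start by showing that two vertices of larger degree suffice to increase the density.

\begin{theorem}\label{thm-lower}
For every integer $t\ge 1$, there is a $\kk$-flow-critical graph with $n=8t+2$ vertices and
$$\frac{7n-10}{4}$$
edges, which has treewidth four and at most two vertices of degree other than three. Moreover, $c$ is the supremum of $(|E(G)|-1)/(|V(G)|-2)$ over all $\kk$-flow-critical graphs $G\neq K_2$.
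\end{theorem}

The construction applies to the Petersen graph the gluing operation of~\cite{dm}, which is dual to the Ore sum. A reduction of Catlin~\cite{catlin} and Euler's formula give $c_{\mathrm s}\le 5/3$ (Corollary~\ref{cor-girth}). Consequently,
$$c_{\mathrm s}\le \tfrac53<\tfrac74\le c,$$
and the two parts of Problem~\ref{prob-dm} have different answers.

Our main result is a matching upper bound for graphs in which nearly all vertices have degree three.

\begin{theorem}\label{thm-main}
If a $\kk$-flow-critical graph $G$ has $k$ vertices of degree other than three, then
$$|E(G)|\le \tfrac74|V(G)|+300k^3.$$
\end{theorem}

Thus, the answer to the first part of Problem~\ref{prob-dm} is exactly $7/4$ for $n$-vertex graphs with $2\le k=o(n^{1/3})$. If a minor is excluded, then $k=o(n)$ is enough.

\begin{theorem}\label{thm-minor}
For every graph $H$, there is a constant $a_H$ with the following property. If an $H$-minor-free $\kk$-flow-critical graph $G$ has $k$ vertices of degree other than three, then
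$$|E(G)|\le \tfrac74|V(G)|+a_Hk.$$
\end{theorem}

By Theorem~\ref{thm-lower}, the coefficient $7/4$ is best possible whenever $H$ has treewidth at least five.

The proofs use Kempe switching, as do the classical bounds on the density of edge-chromatic critical graphs. If the density exceeds $7/4$, then some two or three vertices are joined by many disjoint copies of a small tree. We do not show that one such tree is reducible. Instead, we take a coloring that violates flow conservation at just two of these vertices, and recolor many of the trees at once until the violation can be removed.

Our last result concerns the group $\zz$. A connected graph is \emph{$\zz$-connected} if every function from its vertex set to $\zz$ with sum zero is the boundary of a nowhere-zero flow. The following conjecture implies Tutte's $3$-flow conjecture, by a result of Kochol~\cite{kochol}.

\begin{conjecture}[Jaeger et al.~\cite{jlpt}]\label{conj-jlpt}
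All $5$-edge-connected graphs are $\zz$-connected.
\end{conjecture}

A graph is \emph{$\zz$-reduced} if none of its subgraphs with at least two vertices is $\zz$-connected. All $\zz$-flow-critical graphs are $\zz$-reduced, and Jafari~\cite{jafari} proved that $\zz$-reduced graphs with $n\ge 3$ vertices have at most $3n-6$ edges. Since almost all vertices of $K_{3,n-3}$ have degree three, one might try to approach Conjecture~\ref{conj-jlpt} by lowering the coefficient $3$ step by step for graphs of larger minimum degree. We show that the first step would already prove the conjecture.

\begin{theorem}\label{thm-reduced}
There are arbitrarily large $\zz$-reduced graphs in which $O(n/\log n)$ of the $n$ vertices have degree three and all the others have degree six. Furthermore, suppose that for some $\varepsilon>0$, all $n$-vertex $\zz$-reduced graphs of minimum degree at least five have at most $(3-\varepsilon)n+O(1)$ edges. Then Conjecture~\ref{conj-jlpt} holds.
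\end{theorem}

These are partial results. We do not determine $c$ or $c_{\mathrm s}$ in general, and we prove neither Conjecture~\ref{conj-jlpt} nor the conjecture of Li et al.

Section~\ref{sec-prelim} contains the auxiliary results and the proof of Theorem~\ref{thm-lower}. Theorems~\ref{thm-main} and~\ref{thm-minor} are derived from a common strengthening in Section~\ref{sec-main}, and Theorem~\ref{thm-reduced} is proved in Section~\ref{sec-reduced}.

\section{Preliminaries}\label{sec-prelim}

In this section and the next one, \emph{critical} means $\kk$-flow-critical, and a \emph{flow} is a $\kk$-flow. Every element of $\kk$ is its own inverse, so we do not need to orient the edges. We call the three non-zero elements \emph{colors}; the sum of two distinct colors is the third one. For $f:E(G)\to\kk$, the \emph{boundary} of $f$ at a vertex is the sum of the values on the incident edges. A vertex is \emph{cubic} if it has degree three. If the edges at a cubic vertex are assigned colors, then the boundary at this vertex is zero exactly when the three colors are distinct.

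\subsection{Flow-critical graphs}

We use two known results.

\begin{observation}[{see \cite[Observation 2.1]{dm}}]\label{obs-basic}
A critical graph $G\neq K_2$ is simple and $2$-connected, and $G-e$ has a nowhere-zero flow for every $e\in E(G)$.
\end{observation}

\begin{theorem}[Catlin~\cite{catlin}]\label{thm-catlin}
Let $C$ be a cycle of length at most four in a graph $G$. If $G/V(C)$ has a nowhere-zero flow, then so does $G$.
\end{theorem}

\begin{corollary}\label{cor-girth}
A critical graph $G\neq K_2$ has girth at least five. If its Euler genus is $g$, then
$$|E(G)|\le \tfrac53(|V(G)|+g-2).$$
\end{corollary}

\begin{proof}
The first claim is immediate from Theorem~\ref{thm-catlin}. A $2$-cell drawing of $G$ therefore has at most $\tfrac25|E(G)|$ faces, and the second claim follows from Euler's formula.
\end{proof}

\subsection{Gluing}

Let $e=uv$ be an edge of a graph $G$. For $t\ge 1$, let $G^{(t)}$ consist of $t$ copies of $G-e$ that share $u$ and $v$ and are otherwise disjoint, together with one edge $e$ joining $u$ and $v$.

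\begin{lemma}\label{lemma-glue}
If $G\neq K_2$ is critical, then $G^{(t)}$ is critical.
\end{lemma}

\begin{proof}
Suppose that $G^{(t)}$ has a nowhere-zero flow. Its restriction to a copy of $G-e$ has the same boundary $a$ at $u$ and at $v$, and boundary zero elsewhere. If $a\neq 0$, then giving $e$ the value $a$ produces a nowhere-zero flow in $G$. Thus $a=0$ for each copy. Conservation at $u$ now forces the value zero on $e$, a contradiction.

The graph $G^{(t)}/e$ is a union of edge-disjoint copies of $G/e$. For any other edge $e'$, the graph $G^{(t)}/e'$ arises by identifying vertices in the disjoint union of $G/e'$ and $t-1$ copies of $G-e$. All these graphs have nowhere-zero flows, by criticality and Observation~\ref{obs-basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
The graph $G^{(t)}$ has $t(|V(G)|-2)+2$ vertices and $t(|E(G)|-1)+1$ edges. By Lemma~\ref{lemma-glue}, $c$ is at least the supremum in the statement, and the opposite inequality is trivial.

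The Petersen graph $P$ has no nowhere-zero flow. For each edge $e$, the graph $P-e$ is a subdivision of a Hamiltonian cubic graph. Hence $P-e$ has a nowhere-zero flow, and so does $P/e$. Thus $P$ is critical, and $P^{(t)}$ is a critical graph with $8t+2$ vertices and $14t+1$ edges. All its vertices except possibly $u$ and $v$ are cubic. As a clique-sum of copies of $P$, it has treewidth four.
\end{proof}

\subsection{Switching}

Let $h_1$ and $h_2$ be distinct vertices of a critical graph $G$. A \emph{near-flow} is an assignment of colors to the edges of $G$ whose boundary is zero at all vertices other than $h_1$ and $h_2$. The boundaries at $h_1$ and $h_2$ are then equal. We call their common value the \emph{transfer} and denote it by $\tau$. Since $G$ has no nowhere-zero flow, $\tau$ is a color.

\begin{observation}\label{obs-exists}
If $h_1$ and $h_2$ are joined by a path of length three or four, then a near-flow exists.
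\end{observation}

\begin{proof}
In $G/\{h_1,h_2\}$, the path becomes a cycle of length at most four. Contracting this cycle gives the same graph as contracting the path in $G$, and this graph has a nowhere-zero flow. By Theorem~\ref{thm-catlin}, so does $G/\{h_1,h_2\}$. We use the same values in $G$, coloring the edge $h_1h_2$ arbitrarily if it exists.
\end{proof}

Given a near-flow and a color $m$, let $G_m$ be the spanning subgraph formed by the edges whose color is \emph{not} $m$. To \emph{switch} a subgraph $D$ of $G_m$ means to add $m$ to the color of each edge of $D$. This creates no zero, and it changes the boundary precisely at the vertices of odd degree in $D$, by adding $m$.

\begin{lemma}\label{lemma-switch}
Every near-flow with transfer $\tau$ has the following properties.
\begin{itemize}
\item[\rm (a)] The vertices $h_1$ and $h_2$ lie in different components of $G_\tau$.
\item[\rm (b)] Switching a component of $G_\tau$ gives a near-flow with transfer $\tau$.
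\item[\rm (c)] For each color $t\neq\tau$, the graph $G_{t+\tau}$ contains a path from $h_1$ to $h_2$, and switching this path gives a near-flow with transfer $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Switching a path of $G_\tau$ from $h_1$ to $h_2$ would give a nowhere-zero flow, so (a) holds. Computing in the quotient of $\kk$ by $\{0,m\}$, we see that a vertex has even degree in $G_m$ if and only if its boundary is $0$ or $m$. Hence all degrees in $G_\tau$ are even, which gives (b). The only vertices of odd degree in $G_{t+\tau}$ are $h_1$ and $h_2$, so they lie in one component, which gives (c).
\end{proof}

By \emph{setting the transfer to $t$} we mean applying (c), or doing nothing if $\tau=t$. This recolors at most one edge at $h_1$, at most one edge at $h_2$, and at most two edges at any other vertex. Note also that switching the component of $G_\tau$ containing $h_1$ recolors every edge at $h_1$ whose color is not $\tau$, and by (a) it recolors no edge at $h_2$.

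\section{The density of flow-critical graphs with few non-cubic vertices}\label{sec-main}

Throughout this section, $G\neq K_2$ is a critical graph, and its non-cubic vertices are called \emph{hubs}. Recall that $G$ has girth at least five.

A \emph{link} between distinct hubs $h_1$ and $h_2$ is a path $h_1xyh_2$ in which $x$ and $y$ are cubic. A \emph{tripod} on distinct hubs $h_1$, $h_2$, and $h_3$ consists of four cubic vertices $z,x_1,x_2,x_3$ and the six edges $zx_i$ and $x_ih_i$ for $i\in\{1,2,3\}$. The vertex $z$ is its \emph{center} and the edges $x_ih_i$ are its \emph{feet}. Links or tripods are \emph{disjoint} if they share no cubic vertex.

Let $p(G)$ be the number of pairs of hubs joined by a path of length at most three whose internal vertices are cubic. Let $q(G)$ be the number of three-element sets of hubs on which there is a tripod. We prove the following common strengthening of Theorems~\ref{thm-main} and~\ref{thm-minor}.

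\begin{theorem}\label{thm-main2}
Every critical graph $G\neq K_2$ satisfies
$$|E(G)|\le \tfrac74|V(G)|+15p(G)+1704q(G).$$
\end{theorem}

We make no attempt to optimize the last two constants. Let us first bound the number of parallel links.

\begin{lemma}\label{lemma-links}
There are at most $48$ links between any two hubs $h_1$ and $h_2$.
\end{lemma}

\begin{proof}
By the girth condition, these links are pairwise disjoint. We may assume that there is at least one, so a near-flow exists by Observation~\ref{obs-exists}. We list the colors of a link starting from $h_1$. Consecutive colors are distinct, and so the list has the form $(s,t,s)$ or $(s,s+t,t)$ for colors $s\neq t$.

We claim that in every near-flow and for all $s\neq t$, at most three links have colors $(s,t,s)$. Such a link lies in $G_{s+t}$.
\begin{itemize}
\item If $\tau=s+t$, there is no such link, by Lemma~\ref{lemma-switch}(a).
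\item If $\tau=s$, set the transfer to $s+t$. The switched path lies in $G_t$, so it contains no middle edge of these links, and it contains end edges of at most two of them. By the previous case, it meets each of them in an edge. Hence there are at most two.
\item If $\tau=t$ and there are four such links, switch their union, which is a subgraph of $G_{s+t}$ with all degrees even. The transfer is still $t$ and four links have colors $(t,s,t)$, contrary to the previous case.
\end{itemize}

Suppose now that six links have colors $(s,s+t,t)$. Set the transfer to $s+t$. At least four of the links keep the colors of both end edges, and thus also the color $s+t$ of the middle edge. Switching the component of $G_{s+t}$ containing $h_1$ changes their colors to $(t,s+t,t)$, which contradicts the claim.

There are six ordered pairs $(s,t)$, so the number of links is at most $6(3+5)=48$.
\end{proof}

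For the next three lemmas, fix hubs $h_1$, $h_2$, and $h_3$ and a family $\mathcal T$ of pairwise disjoint tripods on them. Near-flows are still taken with respect to $h_1$ and $h_2$. Given a near-flow and a tripod, let $\eta_i$ be the color of $x_ih_i$ and let $\zeta_i$ be the color of $zx_i$. The colors $\zeta_1,\zeta_2,\zeta_3$ are distinct, $\eta_i\neq\zeta_i$, and the third edge at $x_i$ has color $\eta_i+\zeta_i$. We call $(\eta_1,\eta_2,\eta_3)$ the \emph{type} of the tripod. We will repeatedly use two facts.
\begin{itemize}
\item[(T1)] The three colors of a type are not all equal, as each color appears at $z$.
\item[(T2)] A path from $h_1$ to $h_2$ contains feet of at most four tripods of $\mathcal T$.
\end{itemize}
A tripod is \emph{alternating} if $\eta_1=\zeta_2$ and $\eta_2=\zeta_1$. In this case, the path $h_1x_1zx_2h_2$ lies in $G_{\zeta_3}$.

\begin{lemma}\label{lemma-alt}
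In every near-flow, at most $30$ tripods of $\mathcal T$ are alternating.
\end{lemma}

\begin{proof}
Otherwise, six alternating tripods have the same values $\zeta_3=r$ and $\eta_3=s$. Let $t=r+s$. By Lemma~\ref{lemma-switch}(a), the transfer is $s$ or $t$. If it is $t$, switch the path $h_1x_1zx_2h_2$ of one of the six tripods in $G_r$. In either case, we obtain a near-flow with transfer $s$ and five alternating tripods with $\zeta_3=r$ and $\eta_3=s$.

By Lemma~\ref{lemma-switch}(c), there is a path $Q$ from $h_1$ to $h_2$ in $G_t$. Suppose that $Q$ contains an edge at the center $z$ of one of the five tripods. One of $zx_1$ and $zx_2$ has color $t$, so $Q$ contains $zx_3$. The third edge at $x_3$ has color $r+s=t$, so $Q$ also contains $x_3h_3$. Therefore, whenever $Q$ contains an edge of one of the five tripods, it contains one of its feet.

By (T2), one of these tripods has no edge in $Q$. After switching $Q$, the transfer is $r$, while the path $h_1x_1zx_2h_2$ of this tripod still lies in $G_r$. This contradicts Lemma~\ref{lemma-switch}(a).
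\end{proof}

Next, we turn tripods whose feet have distinct colors into alternating ones.

\begin{lemma}\label{lemma-rainbow}
In every near-flow, at most $134$ tripods of $\mathcal T$ have any given type consisting of three distinct colors.
\end{lemma}

\begin{proof}
Such a type allows two choices of $(\zeta_1,\zeta_2,\zeta_3)$. Hence, if the lemma fails, then $68$ tripods of this type are colored identically. Let $m=\eta_3+\zeta_3$ for these tripods, and set the transfer to $m$.

Suppose that the path switched in this step lies in $G_r$ and contains an edge of one of the $68$ tripods, but none of its feet. Then it contains $x_izx_j$ for some $i\neq j$, as well as the third edges at $x_i$ and $x_j$. This forces $\eta_i=\eta_j=r$, which is impossible. By (T2), at least $64$ of the tripods thus keep their coloring.

Choose $32$ of these $64$ tripods, and in each of them exchange the colors of $zx_i$ and $x_ih_i$ for all $i$. Every cubic vertex still sees three distinct colors. The boundary at $h_i$ changes by $32(\eta_i+\zeta_i)=0$, so we again have a near-flow with transfer $m$.

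Neither $\eta_3$ nor $\zeta_3$ equals $m$, and $m$ occurs once among the $\eta_i$ and once among the $\zeta_i$. Consequently, $32$ of our tripods now satisfy $\zeta_1=\eta_2=m$, and the other $32$ satisfy $\zeta_2=\eta_1=m$. All of them satisfy $\eta_3+\zeta_3=m$. By Lemma~\ref{lemma-switch}(a) and the symmetry between $h_1$ and $h_2$, we may assume that the component $K$ of $G_m$ containing $h_1$ does not contain $h_3$.

Consider any of the $32$ tripods with $\zeta_1=\eta_2=m$. The path $x_2zx_3h_3$ lies in $G_m$, and so it is disjoint from $K$. Switching $K$ therefore preserves $\zeta_1$, $\zeta_2$, and $\eta_2$, and replaces $\eta_1$ by
$$\eta_1+m=\eta_1+\eta_2=\eta_3=m+\zeta_3=\zeta_1+\zeta_3=\zeta_2.$$
All $32$ tripods become alternating, contrary to Lemma~\ref{lemma-alt}.
\end{proof}

The remaining types reduce to this case.

\begin{lemma}\label{lemma-tripods}
We have $|\mathcal T|\le 3408$.
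\end{lemma}

\begin{proof}
We may assume that $\mathcal T\neq\emptyset$, so a near-flow exists by Observation~\ref{obs-exists}. Let $s\neq t$ be colors.

Suppose that in some near-flow, $139$ tripods have type $(t,t,s)$. Set the transfer to $s$; by (T2), at least $135$ of them keep their type. Switching the component of $G_s$ containing $h_1$ changes their type to $(s+t,t,s)$, contrary to Lemma~\ref{lemma-rainbow}.

Suppose next that in some near-flow, $143$ tripods have type $(s,t,s)$. Set the transfer to $s+t$; at least $139$ of them keep their type. Now switch the component of $G_{s+t}$ containing $h_1$. Their type becomes $(t,t,s)$ or $(t,t,t)$. The former contradicts the previous paragraph, and the latter contradicts (T1). The type $(t,s,s)$ is symmetric to $(s,t,s)$.

Thus each of the $24$ types allowed by (T1) occurs at most $142$ times, and $|\mathcal T|\le 24\cdot 142=3408$.
\end{proof}

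It remains to count the edges.

\begin{proof}[Proof of Theorem~\ref{thm-main2}]
Let $n=|V(G)|$, $p=p(G)$, and $q=q(G)$. Let $A_0$, $A_1$, and $A_2$ be the sets of cubic vertices adjacent to no hub, to exactly one hub, and to at least two hubs, respectively. At most $p$ edges join two hubs, and $|A_2|\le p$ since $G$ has no $4$-cycle. Summing the degrees gives
\begin{equation}\label{eq-edges}
2|E(G)|\le 3n+|A_1|+3|A_2|+2p\le 3n+|A_1|+5p.
\end{equation}

As $G$ has no triangle, every edge with both ends in $A_1$ is the middle edge of a link. By Lemma~\ref{lemma-links}, there are at most $48p$ such edges. At most $|A_2|\le p$ edges join $A_1$ to $A_2$.

Let $Z$ be the set of vertices of $A_0$ with three neighbors in $A_1$. As $G$ has no $4$-cycle, each vertex of $Z$ is the center of a tripod. A vertex of $A_1$ belongs to at most two of these tripods, so each of them is disjoint from all but at most three of the others. Among those on any given three hubs, we can therefore choose at least a quarter that are pairwise disjoint. Lemma~\ref{lemma-tripods} gives $|Z|\le 4\cdot 3408q=13632q$.

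Each vertex of $A_1$ has two cubic neighbors, and hence
$$2|A_1|\le 2\cdot 48p+p+2|A_0|+|Z|.$$
Since $|A_0|\le n-|A_1|$, it follows that $|A_1|\le \tfrac12n+\tfrac{97}{4}p+3408q$. Substituting this into~(\ref{eq-edges}), we obtain
$$|E(G)|\le \tfrac74n+\tfrac{117}{8}p+1704q,$$
which implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The claim is trivial for $K_2$. Otherwise, apply Theorem~\ref{thm-main2} with $p(G)\le\binom k2$ and $q(G)\le\binom k3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-minor}]
By Theorem~\ref{thm-main2}, it suffices to show that $p(G)$ and $q(G)$ are $O_H(k)$. The argument is standard. By a theorem of Mader~\cite{mader}, all simple $H$-minor-free graphs are $d$-degenerate for some $d=d(H)$. Such a graph with $k$ vertices has at most $dk$ edges and at most $\binom d2k$ triangles.

Choose one path for each pair counted by $p(G)$. A cubic vertex lies on a bounded number of these paths, so a constant fraction of them are pairwise internally disjoint. They form a subdivision of a simple graph on the hubs, and thus $p(G)=O(dk)$.

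Similarly, we can choose pairwise disjoint tripods on a constant fraction of the triples counted by $q(G)$, one for each of these triples. Start with the edgeless graph $F$ on the hubs and process the tripods one by one. If two hubs of the current tripod are not yet adjacent in $F$, add an edge joining one such pair. The resulting graph $F$ is a simple minor of $G$. Every tripod either contributed an edge to $F$, or its hubs form a triangle of $F$. Hence $q(G)=O(d^2k)$.
\end{proof}

\section{Dense $\zz$-reduced graphs}\label{sec-reduced}

We recall two standard facts that follow directly from the definition. Identifying vertices of a $\zz$-connected graph gives a $\zz$-connected graph. Moreover, if $H$ is a $\zz$-connected subgraph of $G$, then for any prescribed boundary, a nowhere-zero $\zz$-flow in $G/V(H)$ extends to one in $G$. In particular, $\zz$-flow-critical graphs and their subgraphs are $\zz$-reduced. By the example of Li et al.~\cite{li}, this applies to $K_{3,t}$ for every $t\ge 4$.

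\begin{observation}\label{obs-compose}
Let $\PP$ be a partition of $V(G)$. If $G/\PP$ is $\zz$-reduced and every part of $\PP$ induces a $\zz$-reduced graph, then $G$ is $\zz$-reduced.
\end{observation}

\begin{proof}
The image in $G/\PP$ of a $\zz$-connected subgraph $H$ of $G$ is $\zz$-connected, and so it is a single vertex. Hence $H$ lies in one part, and it is a single vertex as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reduced}]
We construct $\zz$-reduced graphs $F_i$ in which the vertices of a set $T_i$ have degree three and all other vertices have degree six. Let $F_1=K_{3,6}$. To obtain $F_{i+1}$, take three disjoint copies of $F_i$. For each $v\in T_i$, add three new vertices, each adjacent to the three copies of $v$. Let $T_{i+1}$ be the set of new vertices. The degrees are as required. Identifying each copy of $F_i$ to a single vertex gives $K_{3,3|T_i|}$, so $F_{i+1}$ is $\zz$-reduced by Observation~\ref{obs-compose}. By induction,
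$$|T_i|=2\cdot 3^i\qquad\text{and}\qquad |V(F_i)|=(2i+1)3^i.$$
This proves the first claim.

Suppose now that Conjecture~\ref{conj-jlpt} is false, and let $R$ be a counterexample with the fewest vertices. Contracting a $\zz$-connected subgraph with at least two vertices would give a smaller counterexample. Thus $R$ is $\zz$-reduced, and it has minimum degree at least five. For each $v\in T_i$, add a new copy of $R$ to $F_i$ and identify one of its vertices with $v$. The resulting graph has minimum degree at least five, and it is $\zz$-reduced by Observation~\ref{obs-compose}. It has
$$|V(F_i)|+(|V(R)|-1)|T_i|$$
vertices and at least $3|V(F_i)|-\tfrac32|T_i|$ edges. The ratio of the number of edges to the number of vertices tends to $3$ as $i\to\infty$, contrary to the assumption of the second claim.
\end{proof}

\section{Concluding remarks}

The error term in Theorem~\ref{thm-main} is cubic because Lemma~\ref{lemma-tripods} needs many tripods on the same three hubs. The argument says nothing about graphs with linearly many vertices of degree four or five, and we have not been able to prove even $c<2$ in general. Nevertheless, Theorems~\ref{thm-lower} and~\ref{thm-main} suggest that the Petersen graph determines the answer.

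\begin{conjecture}\label{conj-74}
Every $\kk$-flow-critical graph $G$ satisfies
$$|E(G)|\le \frac{7|V(G)|-10}{4}.$$
\end{conjecture}

By Theorem~\ref{thm-lower}, this is equivalent to the seemingly weaker statement $c=7/4$. It would also strengthen Jaeger's theorem: a graph would have a nowhere-zero $4$-flow whenever every partition $\PP$ of its vertex set is crossed by at least $\tfrac74(|\PP|-1)$ edges, instead of the $2(|\PP|-1)$ edges needed for two edge-disjoint spanning trees.

The Petersen graph attains the bound of Corollary~\ref{cor-girth} in the projective plane. We do not know whether the coefficient $5/3$ can be approached by large critical graphs on a fixed surface.

\begin{problem}
Is $c_{\mathrm s}<5/3$?
\end{problem}

Finally, the graphs of Section~\ref{sec-reduced} are only claimed to be $\zz$-reduced. They do not rule out a coefficient smaller than $3$ for $\zz$-flow-critical graphs with few vertices of degree three. They do show that a proof of such a bound must use more about these graphs than the absence of $\zz$-connected subgraphs.

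\end{document}
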